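\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
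\newcommand{\XX}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Level statistics of partition functions]{Poincar\'e series and level statistics for modular invariant partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that modular invariance places no restriction on the level statistics of a unitary two-dimensional partition function. Fix any central charge $c>1$ and choose a sequence of unfolded levels for each spin, with counting function $X+o(X/\log X)$. We deform these sequences into the spectrum of an exactly modular invariant partition function, multiplying each spacing by only $1+o(1)$. The error term cannot be relaxed to $O(X/\log X)$. It follows that Poisson statistics, random matrix statistics, or any others may be assigned freely to the different spins. Moreover, the spacings in a fixed spin need not tend to zero, even without conserved currents. The main tool is a linear operator, built from Poincar\'e series, which makes a given spectral density modular by subtracting a slowly varying function.
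\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper, we construct modular invariant partition functions whose levels follow prescribed sequences, chosen separately for each spin. The construction reaches the scale at which Cardy's formula takes over, and it settles the question of whether modular invariance constrains level statistics.

We begin by recalling the objects involved. Let $c>1$ and $\xi:=\frac{c-1}{24}$. For $\tau=x+iy\in\HH$, write $q^b:=e(b\tau)$, where $e(z):=e^{2\pi iz}$. A \emph{partition function} of central charge $c$ is an $\SL_2(\Z)$-invariant function
\begin{equation}\label{eqn:Zdef}
Z(\tau)=\frac{1}{|\eta(\tau)|^{2}}\Bigg(\left|q^{-\xi}(1-q)\right|^2+\sum_{(h,\overline h)\in\Sigma}q^{h-\xi}\,\overline{q}^{\,\overline h-\xi}\Bigg),
\end{equation}
where $\Sigma$ is a multiset of pairs of positive numbers with $h-\overline h\in\Z$ and the sum converges absolutely. These are the conditions met on the torus by a compact unitary conformal field theory whose only currents come from the Virasoro algebra. We label an element of $\Sigma$ by its \emph{spin} $J:=h-\overline h$ and its \emph{energy} $E:=h+\overline h-2\xi$. The elements with $|J|-2\xi<E<|J|$ form the \emph{light spectrum} $\cL$, which we always assume to be finite. The energies of the other elements of spin $J$ are the \emph{levels} $|J|\leq E_{J,1}\leq E_{J,2}\leq\cdots$.

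Modular invariance controls the levels on average. Put
\begin{equation}\label{eqn:uv}
u:=\sqrt{\tfrac{E+J}{2}},\qquad v:=\sqrt{\tfrac{E-J}{2}},\qquad s(u):=\cosh\big(4\pi\sqrt{\xi}\,u\big)-\cosh\big(4\pi\sqrt{\xi-1}\,u\big).
\end{equation}
Cardy's argument \cite{Cardy}, refined by spin, predicts that the number of levels up to $E$ is close to the function $\cN_J(E)$ given by
\begin{equation}\label{eqn:Cardy}
\cN_J(|J|):=0,\qquad \cN_J'(E):=\frac{s(u)s(v)}{uv}.
\end{equation}
Mukhametzhanov and Zhiboedov \cite{MZ} made Cardy's formula precise by Tauberian methods, and Mukhametzhanov and Pal \cite{MP} obtained bounds for windows of fixed width in a fixed spin. For theories with a twist gap, Pal, Qiao, and van Rees \cite{PQR} showed that the spacings between levels with $E-|J|$ bounded tend to zero as $|J|\to\infty$.

Much less is known on the scale of individual spacings, that is, about the \emph{unfolded levels}
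$$
\lambda_{J,n}:=\cN_J\left(E_{J,n}\right),\qquad \lambda_{J,0}:=0.
$$
In a chaotic theory, these are expected to have random matrix statistics in each spin. Cotler and Jensen \cite{CJ} found the signature of such statistics in three-dimensional gravity and proposed that it describes an ensemble of theories. It is not clear, however, how this fits with exact modular invariance. Benjamin, Collier, Fitzpatrick, Maloney, and Perlmutter \cite{BCFMP} showed, assuming the simplicity of the cuspidal spectrum of $\SL_2(\Z)$, that the light spectrum and the spins $0$ and $\pm1$ determine all other spins. Haehl, Marteau, Reeves, and Rozali \cite{HMRR} argued that random matrix behavior is nevertheless a separate property of each spin. Later work combined the two structures for coarse-grained spectra \cite{BDHPR,DP} and for approximate solutions of the bootstrap equations \cite{BBJNS}. For exact discrete spectra one is left with three questions. Does modular invariance force level repulsion in the absence of currents? Does it allow random matrix statistics in all spins at once? Do the statistics in some spins restrict those in the others?

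To answer these, we prescribe the levels one by one. A \emph{template} is a family of unbounded sequences $0=a_{J,0}<a_{J,1}\leq a_{J,2}\leq\cdots$ $(J\in\Z)$. Its counting functions are $\nu_J(X):=\#\{n\geq1: a_{J,n}\leq X\}$. For $\eps\geq0$, we call a template \emph{$\eps$-regular} if for every $\eps'>\eps$ there exists $A>0$ such that
\begin{equation}\label{eqn:regular}
\left|\nu_J(X)-X\right|\leq \frac{\eps'X}{\log(2+X)}+A(1+|J|)^A\qquad (J\in\Z,\ X\geq0).
\end{equation}

\begin{theorem}\label{thm:main}
For every $c>1$ there exist $\eps_0,C>0$ with the following property. Let $\cL$ be any finite light spectrum and let $(a_{J,n})$ be an $\eps$-regular template with $0\leq\eps\leq\eps_0$. Then there is a partition function of central charge $c$ and light spectrum $\cL$ for which
\begin{equation}\label{eqn:main}
\big|\left(\lambda_{J,n+1}-\lambda_{J,n}\right)-\left(a_{J,n+1}-a_{J,n}\right)\big|\leq\big(C\eps+o(1)\big)\left(a_{J,n+1}-a_{J,n}\right)
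\end{equation}
as $|J|+n\to\infty$ with $n\geq0$.
\end{theorem}

\begin{remarks}
\noindent
\begin{enumerate}
\item
For $\eps=0$, the spacings are reproduced up to a factor $1+o(1)$. Since $n$ may stay bounded while $|J|\to\infty$, this includes the lowest levels of large spin.
\item
We do not claim that these partition functions come from conformal field theories. The theorem concerns the constraints on the torus, and crossing symmetry plays no role in it.
\end{enumerate}
\end{remarks}

We say that a non-decreasing sequence $a_n\sim n$ has \emph{statistics} $\PP=(\PP^k)_{k\in\N}$ if, for each $k$, its vectors of $k$ consecutive spacings are equidistributed with respect to a probability measure $\PP^k$ on $[0,\infty)^k$. We call $\PP$ \emph{admissible} if it arises from some sequence in this way. Examples are equal spacings, Poisson statistics, and the bulk statistics of the Gaussian ensembles. The next corollary answers the three questions above by no, yes, and no.

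\begin{corollary}\label{cor:stats}
Fix $c>1$ and a finite light spectrum $\cL$, and choose any admissible $\PP_J$ for each $J\in\Z$. Then there is a partition function of central charge $c$ and light spectrum $\cL$ such that $(\lambda_{J,n})_n$ has statistics $\PP_J$ for every $J$.
\end{corollary}

It is natural to ask whether larger errors could be allowed in \eqref{eqn:regular}. The following converse shows that $X/\log X$ is the true threshold. It is a variant of the Tauberian estimates in \cite{MP,MZ}, and we include a proof of the form that we need.

\begin{theorem}\label{thm:converse}
For every $c>1$ and $J\in\Z$ there exists $C'>0$ such that every partition function of central charge $c$ with finite light spectrum satisfies
$$
\limsup_{X\to\infty}\frac{\log X}{X}\,\big|\#\{n\geq1:\lambda_{J,n}\leq X\}-X\big|\leq C'.
$$
\end{theorem}

In particular, a template with spacings of size $\eps X/\log X$ at arbitrarily large $X$, where $\eps>2C'$, cannot be reproduced up to a factor $1+o(1)$. The examples used in \cite{MP} to saturate the Tauberian bounds have integer-spaced spectra and infinitely many currents. In view of \cite{PQR}, one might hope for better bounds when there is a twist gap. Taking $\eps>0$ in Theorem \ref{thm:main} shows that, in a fixed spin, their order of magnitude cannot be improved.

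\begin{corollary}\label{cor:gaps}
For every $c>1$ there exist $\delta>0$ and a partition function with empty light spectrum such that, in each spin, any two distinct sufficiently large levels differ by at least $\delta$.
\end{corollary}

We now describe the method. Maloney and Witten \cite{MW} and Keller and Maloney \cite{KM} used Poincar\'e series to attach a modular invariant function to a given light spectrum. Its spectrum is continuous, and Benjamin, Ooguri, Shao, and Wang \cite{BOSW} found that the density is negative exponentially close to $E=|J|$ for large odd $J$. We use the same series to correct errors. From each Poincar\'e series we subtract an average of its neighbors, chosen so that many moments cancel. The difference then has almost no effect at comparable or lower energies. This leads to an operator which makes any density of suitable growth modular by subtracting a slowly varying function supported away from $E=|J|$ (see Theorem \ref{thm:completion}). It absorbs both the negativity just mentioned and the fluctuations of the template. A fixed point theorem then places the levels, somewhat as Brouwer degree places the nodes of spherical designs in \cite{BRV}.

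In Section \ref{sec:densities} we restate modular invariance in terms of counting functions. The Poincar\'e series are studied in Section \ref{sec:Poincare}, and the correcting operator is built in Section \ref{sec:completion}. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and the remaining statements in Section \ref{sec:rest}.

\section{Modular densities}\label{sec:densities}

In this section, we fix notation and give a first example of a modular density. Set $\alpha:=4\pi\sqrt\xi$. Implied constants may depend on $c$.

\begin{definition}
A \emph{density} is a Borel function $F:\Z\times\R\to\R$ for which
$$
\widehat F(\tau):=y^{\frac32}\sum_{J\in\Z}e(Jx)\int_\R F(J,E)e^{-2\pi Ey}\,dE
$$
converges absolutely on $\HH$. It is \emph{modular} if $\widehat F$ is $\SL_2(\Z)$-invariant.
\end{definition}

Let $(J_i,E_i,m_i)$ run through the elements of $\cL$, each with $m_i=1$, and the four vacuum terms $(0,-2\xi,1)$, $(\pm1,1-2\xi,-1)$, and $(0,2-2\xi,1)$. Define
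$$
N^{\cL}(J,E):=\sum_{i:\ J_i=J,\ E_i\leq E}m_i.
$$
The function $\sqrt y\,|\eta(\tau)|^2$ is invariant, and $e^{-2\pi E'y}=2\pi y\int_{E'}^\infty e^{-2\pi Ey}dE$. Hence \eqref{eqn:Zdef} is invariant if and only if the density
\begin{equation}\label{eqn:count}
N^{\cL}(J,E)+\#\{n\geq 1:E_{J,n}\leq E\}
\end{equation}
is modular.

Most of our densities live on $\Omega:=\{(J,E):E>|J|\}$ and are extended by zero. An example is $\cN(J,E):=\cN_J(E)$. On $\Omega$ we use the quantities
$$
t:=\min(u,v),\qquad \ell:=\min(1,t),\qquad p:=1+u+v.
$$
Then $E=|J|+2t^2$ and $\max(u,v)=\sqrt{t^2+|J|}$. We often write a point of $\Omega$ as $\omega=(J,t)$ with $t>0$, and use primes for the quantities attached to a second point $\omega'$. Note that
\begin{equation}\label{eqn:coords}
dE=4t\,dt,\qquad 1\leq\partial_tp\leq2,\qquad |J|\leq E\leq(p-1)^2\leq2E.
\end{equation}
Thus every Borel function on $\Omega$ of size $e^{O(p)}$ is a density. We measure growth with the weights
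$$
V:=\frac{\ell^2e^{\alpha p}}{p},\qquad W:=\frac{\left(\ell+p^{-5}\right)^3e^{\alpha p}}{p^2},
$$
the second of which satisfies
\begin{equation}\label{eqn:Wbounds}
p^{-17}e^{\alpha p}\leq W\leq 8e^{\alpha p}.
\end{equation}

\begin{lemma}\label{lem:Cardy}
\noindent
\begin{enumerate}
\item
On $\Omega$ we have $0<\partial_t\cN\ll V$ and $\cN\ll\ell V$. If $p\geq3$, then $\partial_t\cN\gg V$.
\item
For fixed $J$ and $E\to\infty$ we have
$$
\cN_J'(E)\sim\frac{e^{\alpha\sqrt{2E}}}{2E}\sim\frac{\alpha^2\cN_J(E)}{\log\cN_J(E)}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The function $s$ is positive on $(0,\infty)$, with $s(u)\sim8\pi^2u^2$ at $0$ and $s(u)\sim\frac12e^{\alpha u}$ at $\infty$. For $T:=\max(u,v)$ we have $\partial_t\cN=4s(t)s(T)/T$. Since $1+T\asymp p$, and $T\geq1$ when $p\geq3$, the bounds for $\partial_t\cN$ follow. Integration gives the bound for $\cN$. For (2), note that $u+v=\sqrt{2E}+o(1)$ and $uv\sim E/2$. This gives the first asymptotic, and integrating it yields $\cN_J\sim\alpha^{-1}\sqrt{2E}\,\cN_J'$, which gives the second.
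\end{proof}

At low energies $\cN$ is too small to absorb our corrections, so we need an increasing modular density to add to it. As in \cite{KM}, we obtain extra states from free bosons.

\begin{lemma}\label{lem:boson}
There is a modular density $\cB\geq0$ on $\Omega$, continuously differentiable in $t\in[0,\infty)$, such that $\cB\ll p^2$ and $\ell p^{-4}\leq\partial_t\cB\ll p^2$.
\end{lemma}
\begin{proof}
For $r>0$, Poisson summation in $n$ shows that
$$
\sqrt y\sum_{m,n\in\Z}e(mnx)e^{-\pi y\left(m^2r^2+n^2r^{-2}\right)}=r\sum_{m,k\in\Z}e^{-\pi r^2|m\tau+k|^2/y},
$$
and the right-hand side is invariant. So the counting function of the terms on the left is a modular density. The term $(m,n)$ has spin $mn$, and its value of $u+v$ is $\max(|m|r,|n|/r)$. Writing $P:=p-1$, it is therefore counted at a point of $\Omega$ of spin $mn$ exactly if $|n|/P\leq r\leq P/|m|$. Averaging against the probability measure $2r(1+r^2)^{-2}dr$ gives
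$$
\cB:=\sum_{mn=J}\left(\frac{P^2}{P^2+m^2}+\frac{P^2}{P^2+n^2}-1\right).
$$
For $J=0$ this equals $2\pi P\coth(\pi P)-1$. For $J\neq0$ there are at most $2|J|\leq2p^2$ terms, each lying in $[0,1]$ and having $P$-derivative in $[0,2]$. This proves the upper bounds, which also justify the averaging. Every term is non-decreasing in $P$, and the term $(1,J)$ has derivative at least $2P(P^2+1)^{-2}\geq\ell p^{-4}$.
\end{proof}

\section{Poincar\'e series}\label{sec:Poincare}

In this section, we compute the densities of a family of Poincar\'e series. For $(J',E')\in\Z\times\R$, put
$$
\varphi_{J',E'}(\tau):=y^{\frac32}e(J'x)e^{-2\pi E'y},\qquad P_{J',E'}(\tau):=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\varphi_{J',E'}(\gamma\tau),
$$
where $\Gamma_\infty$ is the stabilizer of $i\infty$. Because we work with counting functions, the exponent of $y$ is $\frac32$ and the series converges absolutely. Define $u',v'$ by \eqref{eqn:uv}, allowing them to be imaginary. Let $S(J,J';r):=\sum_{d\in(\Z/r\Z)^\times}e\big((Jd+J'\overline d)/r\big)$ be the Kloosterman sum. For $\omega=(J,E)\in\Omega$, set
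\begin{equation}\label{eqn:Kdef}
K(\omega;J',E'):=\sum_{r\geq1}\frac{S(J,J';r)}{r}\,\frac{\sin\left(4\pi uu'/r\right)}{u'}\,\frac{\sin\left(4\pi vv'/r\right)}{v'}.
\end{equation}
Since $|\sin z|\leq|z|e^{|\im z|}$, the $r$-th term is at most
\begin{equation}\label{eqn:Kterm}
\frac{16\pi^2uv}{r^2}\exp\left(\frac{4\pi}{r}\big(u\left|\im u'\right|+v\left|\im v'\right|\big)\right).
\end{equation}
Each term is even in $u'$ and in $v'$, so $K$ is an entire function of $E'$. The following expansion is the analogue of those in \cite{BOSW,KM}.

\begin{lemma}\label{lem:Poincare}
We have $P_{J',E'}=\varphi_{J',E'}+\widehat F$ with $F=K(\,\cdot\,;J',E')$.
\end{lemma}
\begin{proof}
For $z\in\HH$ and $b\in\C$, the Gaussian integral and its derivative in $b$ give
\begin{align}
(-iz)^{-\frac12}e\left(-b^2/z\right)&=\sqrt2\int_0^\infty\frac{\cos(4\pi bu)}{u}\,e\left(u^2z\right)d\left(u^2\right),\label{eqn:Gauss1}\\
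(-iz)^{-\frac32}e\left(-b^2/z\right)&=\sqrt2\int_0^\infty\frac{\sin(4\pi bu)}{b}\,e\left(u^2z\right)d\left(u^2\right).\label{eqn:Gauss3}
\end{align}
Let $\gamma=\left(\begin{smallmatrix}a&*\\ r&d\end{smallmatrix}\right)$ with $r\geq1$ and put $z:=\tau+\frac dr$. Then $\gamma\tau=\frac ar-\frac1{r^2z}$, and so
$$
\varphi_{J',E'}(\gamma\tau)=\frac{y^{\frac32}}{r^3|z|^3}\,e\left(\frac{J'a}{r}\right)e\left(-\frac{u'^2}{r^2z}\right)e\left(\frac{v'^2}{r^2\overline z}\right).
$$
Apply \eqref{eqn:Gauss3} to $(z,u'/r)$ and to $(-\overline z,v'/r)$, and substitute $j=u^2-v^2$ and $E=u^2+v^2$. The last expression becomes
$$
\frac{y^{\frac32}}{r}\,e\left(\frac{J'a}{r}\right)\int_\R e\left(j\left(x+\frac dr\right)\right)\int_{|j|}^\infty\frac{\sin(4\pi uu'/r)}{u'}\,\frac{\sin(4\pi vv'/r)}{v'}\,e^{-2\pi Ey}\,dE\,dj.
$$
It is $O(|x|^{-3})$, and the inner integral is continuous and exponentially decaying in $j$. We may thus apply Poisson summation to each residue class of $d$ modulo $r$. Summing over the classes and then over $r$, which \eqref{eqn:Kterm} permits, gives the claim.
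\end{proof}

We next show that the vacuum, the light spectrum, and Cardy's function together are modular up to an error of smaller exponential order.

\begin{lemma}\label{lem:light}
There exist $\theta<1$ and a density $\cE\ll_{\cL}e^{\theta\alpha p}$ on $\Omega$ such that $N^\cL+\cN+\cE$ is modular.
\end{lemma}
\begin{proof}
Fix $E_*$ larger than all $E_i$ and all $|J_i|$, and put
$$
F(\omega):=\sum_im_i\int_{E_i}^{E_*}K(\omega;J_i,E')\,dE'.
$$
By Lemma \ref{lem:Poincare}, the density $N^\cL\mathbf 1_{E\leq E_*}+F$ is modular. As $N^\cL\mathbf 1_{E>E_*}$ is bounded and supported in $\Omega$, it suffices to estimate $F-\cN$.

In the range of integration we have $u'^2,v'^2\geq-\xi$. By \eqref{eqn:Kterm}, the terms with $r\geq2$ therefore contribute $O_\cL(p^2e^{\alpha p/2})$. Let $F_1$ be the contribution of $r=1$. Direct differentiation shows that
$$
\frac{\partial}{\partial E}\left(\frac{\sin(4\pi uu')}{u'}\,\frac{\sin(4\pi vv')}{v'}\right)=-\frac{\partial}{\partial E'}\left(\frac{\cos(4\pi uu')\cos(4\pi vv')}{uv}\right).
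$$
Hence $\partial_EF_1$ is a sum of boundary terms. The lower endpoints of the four vacuum terms add up to $s(u)s(v)/(uv)=\partial_E\cN$. At each of the finitely many other endpoints we have $u'^2,v'^2>-\xi$. It follows that $\partial_E(F_1-\cN)\ll_\cL e^{\theta_0\alpha p}/(uv)$ for some $0<\theta_0<1$. Both $F_1$ and $\cN$ vanish at $E=|J|$ and are bounded for $E\leq1$. Since the integral of $1/(uv)$ from $\max(1,|J|)$ to $E$ is $O(\log(2+E))$, any $\theta$ with $\max(\theta_0,\frac12)<\theta<1$ works.
\end{proof}

\section{Smooth completions}\label{sec:completion}

The goal of this section is to correct an arbitrary density to a modular one. For a function $F$ on $\Omega$ and $Y\in\R$, define
$$
\|F\|:=\sup_\Omega\frac{|F|}{W},\qquad \|F\|_Y:=\sup_{p\geq Y}\frac{|F|}{W}.
$$
Let $\XX$ be the Banach space of real Borel functions on $\Omega$ with $\|F\|<\infty$.

\begin{theorem}\label{thm:completion}
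There are a linear operator $\cR$ on $\XX$ and a constant $C_0$, both depending only on $c$, such that the following hold for every $D\in\XX$.
\begin{enumerate}
\item
The density $D-\cR D$ is modular.
\item
For each $J$, the function $\cR D$ is continuously differentiable in $t$ and vanishes near $t=0$. Moreover,
$$
\left|\partial_t\cR D\right|\leq C_0V\left(\|D\|_{p-3}+e^{-\alpha p/4}\|D\|\right).
$$
\item
If a bounded sequence $D_j$ in $\XX$ tends to $D$ almost everywhere, then $\cR D_j\to\cR D$ pointwise.
\end{enumerate}
\end{theorem}

\subsection{Reproducing kernels}
Our averages are taken against kernels of de la Vall\'ee Poussin type.

\begin{lemma}\label{lem:kernel}
For each $N\in\N$ there is a real function $k_N\in C^1(\R)$, supported in $[-1,1]$, such that $\int_\R k_N(w)f(w)\,dw=f(0)$ for all polynomials $f$ of degree at most $N$. With absolute implied constants, it satisfies
$$
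k_N^{(j)}(w)\ll\frac{N^{1+j}}{(1+N|w|)^{2}}\qquad(j=0,1).
$$
\end{lemma}
\begin{proof}
Fix an even real $\psi\in C_c^\infty(\R)$ which equals $1$ on $[-1,1]$, and set $U(\vartheta):=\frac1{2\pi}\sum_{m\in\Z}\psi\big(\frac m{N+4}\big)e^{im\vartheta}$. Poisson summation gives $U^{(j)}(\vartheta)\ll N^{1+j}(1+N|\vartheta|)^{-2}$ for $|\vartheta|\leq\pi$. The function $f(\sin\vartheta)\cos^4\vartheta$ is a trigonometric polynomial of degree at most $N+4$, so its integral against $U$ over a period is $f(0)$. Substituting $w=\sin\vartheta$ shows that
$$
k_N(w):=\left(1-w^2\right)^{\frac32}\big(U(\arcsin w)+U(\pi-\arcsin w)\big)\qquad(|w|\leq1)
$$
has the reproducing property. Both $k_N$ and $k_N'$ vanish at $\pm1$, and the bounds follow from those for $U$.
\end{proof}

For $b>0$ we rescale this to
$$
k_{N,b}(t):=\frac{2}{\min(1,b)}\,k_N\left(\frac{2(t-b)}{\min(1,b)}\right),
$$
which reproduces the value at $b$ and is supported in $t\geq b/2$. Very close to $t=0$ we first move away from the boundary by interpolation. Let
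$$
b_i:=\sin^2\left(\frac{(2i+1)\pi}{4(N+1)}\right)\geq\frac1{4(N+1)^2}\qquad(0\leq i\leq N)
$$
be the Chebyshev nodes of $[0,1]$, and let $L_i$ be the corresponding Lagrange polynomials. We use the classical bound $\sum_i|L_i|\ll\log(N+2)$ on $[0,1]$ (see Chapter 1 of \cite{Rivlin}).

Let $B\geq1$ be a constant, to be fixed in Lemma \ref{lem:T}. For $\omega'=(J',t')\in\Omega$, put $N':=\lceil Bp'\rceil$ and, using the nodes for $N=N'$, define
$$
\sigma_{\omega'}:=\begin{cases}k_{N',t'}&\text{if }t'\geq p'^{-5},\\[2pt] \sum_{i=0}^{N'}L_i(t')\,k_{N',b_i}&\text{if }t'<p'^{-5}.\end{cases}
$$
In both cases $\sigma_{\omega'}$ is supported where $t>0$ and $|t-t'|\leq\frac32$. With an absolute implied constant, we have
\begin{equation}\label{eqn:sigma}
\int|\sigma_{\omega'}(t)|\,dt\ll N',\qquad \int\sigma_{\omega'}(t)f(t)\,dt=f(t')\quad\text{if }\deg f\leq N'.
\end{equation}

\subsection{The smoothing operator}
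For $F\in\XX$, define
$$
\cS F(J,t):=\frac1t\int_0^\infty F(J,t')\,\sigma_{(J,t')}(t)\,t'\,dt'.
$$
In view of \eqref{eqn:coords}, the measure $\cS F\,dE$ arises from $F\,dE$ by replacing the point mass at each $\omega'$ by $\sigma_{\omega'}(t)\,dt$.

\begin{lemma}\label{lem:S}
For each $J$, the function $\cS F$ is continuously differentiable in $t$ and vanishes near $t=0$. Moreover, $\partial_t\cS F\ll_BV\|F\|_{p-3}$.
\end{lemma}
\begin{proof}
For fixed $J$, the supports of the $\sigma_{(J,t')}$ stay away from $0$, and these functions and their derivatives are bounded locally uniformly in $t'$. This gives the first assertion. In the rest of the proof, constants may depend on $B$. Only points $\omega'=(J,t')$ with $|t-t'|\leq\frac32$ contribute to $\partial_t\cS F(J,t)$. For these we have $|p-p'|\leq3$ and $N'\asymp p$, and hence $|F(\omega')|\leq W(\omega')\|F\|_{p-3}$.

First consider the points with $t'\geq p'^{-5}$. They contribute only if $|t-t'|\leq\ell'/2$. Then $t'\asymp t$ and $\ell'\asymp\ell$, so that $W(\omega')\ll\ell^3e^{\alpha p}p^{-2}$. Lemma \ref{lem:kernel} gives
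$$
t'\,\partial_t\left(\frac{\sigma_{\omega'}(t)}{t}\right)\ll\frac{p^2}{\ell^2}\left(1+\frac{p|t-t'|}{\ell}\right)^{-2}.
$$
The integral of the right-hand side over $t'$ is $O(p/\ell)$. These points therefore contribute $O(V\|F\|_{p-3})$.

The points with $t'<p'^{-5}$ contribute only if $t\gg p^{-2}$, in which case $V\gg p^{-5}e^{\alpha p}$. For them, $\sigma_{\omega'}$ and its derivative are $O(p^7)$, so $\partial_t(\sigma_{\omega'}(t)/t)\ll p^{11}$. We also have $W(\omega')\ll p^{-17}e^{\alpha p}$ and $t'\leq 1$. Their contribution is thus $O(p^{-6}e^{\alpha p}\|F\|_{p-3})$, which suffices.
\end{proof}

\subsection{Modularity}
We now subtract from each Poincar\'e series the corresponding average of its neighbors. By Lemma \ref{lem:Poincare}, the effect on the rest of the spectrum is described by
$$
K_0(\omega,\omega'):=K(\omega;J',E')-\int\sigma_{\omega'}(w)\,K\left(\omega;J',|J'|+2w^2\right)dw\qquad(\omega,\omega'\in\Omega).
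$$
For $F\in\XX$ we set
$$
\cT F(\omega):=\sum_{J'\in\Z}\int_{|J'|}^\infty K_0(\omega,\omega')F(\omega')\,dE'.
$$

\begin{lemma}\label{lem:T}
If $B$ is sufficiently large in terms of $c$, then for every $F\in\XX$ the expression $\cT F$ converges absolutely and satisfies
\begin{equation}\label{eqn:Tbound}
|\cT F|\leq\tfrac12e^{-\alpha p/4}\,W\,\|F\|.
\end{equation}
Furthermore, the density $F-\cS F+\cT F$ is modular.
\end{lemma}
\begin{proof}
Fix $\omega$ and $\omega'$, and consider the entire function $f(w):=K(\omega;J',|J'|+2w^2)$. In \eqref{eqn:Kdef}, the roles of $u'$ and $v'$ are played by $w$ and $\sqrt{w^2+|J'|}$ in some order. The identity $2(\im\sqrt z)^2=|z|-\re z$ shows that $\big|\im\sqrt{w^2+|J'|}\big|\leq|\im w|$. Hence \eqref{eqn:Kterm} yields
$$
f(w)\ll p^2e^{4\pi p|\im w|}.
$$
By Cauchy's estimate on the circle $|w-t'|=3$, the function $f$ differs on $|w-t'|\leq\frac32$ from its Taylor polynomial of degree $N'$ by $O(p^2e^{12\pi p}2^{-N'})$. Also $f\ll p^2$ on $\R$. With $\kappa:=\min(1,\frac{\alpha}{24\pi})$, we deduce from \eqref{eqn:sigma} that
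\begin{equation}\label{eqn:K0}
K_0(\omega,\omega')\ll p^2N'\min\left(1,e^{12\pi p}2^{-N'}\right)\leq p^2e^{\alpha p/2}N'2^{-\kappa N'}\ll p^2e^{\alpha p/2}\,2^{-\kappa Bp'/2}.
\end{equation}
These implied constants do not depend on $B$. By \eqref{eqn:coords} and \eqref{eqn:Wbounds}, and since $p'\geq1$, the quantity
$$
\sum_{J'\in\Z}\int_{|J'|}^\infty W(\omega')\,2^{-\kappa Bp'/2}\,dE'
$$
is finite for large $B$ and tends to $0$ as $B\to\infty$. As $p^2e^{\alpha p/2}\ll e^{-\alpha p/4}W$, this proves \eqref{eqn:Tbound}.

For each $\omega'$, the function
$$
P_{J',E'}-\int\sigma_{\omega'}(w)P_{J',|J'|+2w^2}\,dw
$$
is invariant. By Lemma \ref{lem:Poincare}, it is the sum of the three terms
$$
\varphi_{J',E'},\qquad-\int\sigma_{\omega'}(w)\,\varphi_{J',|J'|+2w^2}\,dw,\qquad \widehat{K_0(\,\cdot\,,\omega')}.
$$
Multiply by $F(\omega')$, integrate over $E'$, and sum over $J'$. The first two terms converge absolutely because, by \eqref{eqn:coords}, they decay like a Gaussian in $p'$. The third does so by \eqref{eqn:K0}. By Fubini's theorem, the results are the transforms of $F$, $-\cS F$, and $\cT F$.
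\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
Fix $B$ as in Lemma \ref{lem:T}. Then $\cT$ has norm at most $\frac12$ on $\XX$, and we define
$$
\cR:=\cS(1+\cT)^{-1}.
$$
Put $F:=(1+\cT)^{-1}D$. Then $D-\cR D=F+\cT F-\cS F$, which proves (1). From $\|F\|\leq2\|D\|$, the relation $F=D-\cT F$, and \eqref{eqn:Tbound}, we obtain
$$
\|F\|_Y\leq\|D\|_Y+e^{-\alpha Y/4}\|D\|.
$$
Thus (2) follows from Lemma \ref{lem:S}. In the situation of (3), dominated convergence gives $\cT^kD_j\to\cT^kD$ pointwise for each $k\geq1$. The Neumann series converges uniformly in $j$, so the bounded sequence $(1+\cT)^{-1}D_j$ tends to $F$ almost everywhere. Dominated convergence in the integral defining $\cS$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section, we find increasing functions $\cM_J$, close to $\cN_J$, such that placing the levels at $\cM_J^{-1}(a_{J,n})$ gives a modular spectrum. The proof has three steps. We first bound the corrections that can occur, then solve for $\cM$, and finally compare spacings.

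\subsection{A bound for the corrections}
With $\cE$ as in Lemma \ref{lem:light}, define on $\Omega$
$$
H:=|\cE|+e^{\alpha p/2}+1+\sup_{0\leq X\leq3\cN}|\nu_J(X)-X|.
$$
We claim that $H\in\XX$ and
\begin{equation}\label{eqn:Hlimit}
\lim_{Y\to\infty}\|H\|_Y\leq C_1\eps,
\end{equation}
with $C_1$ depending only on $c$. By \eqref{eqn:coords} and \eqref{eqn:Wbounds}, the first three terms of $H$ and the term $A(1+|J|)^A$ in \eqref{eqn:regular} are $o(W)$ as $p\to\infty$. Since $X/\log(2+X)$ is increasing, it remains to bound $3\cN/\log(2+3\cN)$. This is $o(W)$ where $3\cN\leq e^{\alpha p/2}$. Elsewhere it is $O(\cN/p)$, which is $O(W)$ by Lemma \ref{lem:Cardy} (1). As $H/W$ is bounded for bounded $p$, the claim follows.

Now put
$$
\Theta:=C_0V\left(\|H\|_{p-3}+e^{-\alpha p/4}\|H\|\right).
$$
By \eqref{eqn:Hlimit} and Lemma \ref{lem:Cardy} (1), there exists $C_2>0$, depending only on $c$, such that
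\begin{equation}\label{eqn:Theta}
\limsup_{p\to\infty}\frac{\Theta}{\partial_t\cN}\leq C_2\eps.
\end{equation}
We take $\eps_0:=1/(4C_2)$ and $C:=2C_2$. Using Lemmas \ref{lem:Cardy} and \ref{lem:boson}, we make the following choices in order.
\begin{itemize}
\item[(i)]
Choose $p_1$ such that $\Theta\leq\frac12\partial_t\cN$ for $p\geq p_1$.
\item[(ii)]
Choose $M>0$ such that $\Theta\leq\frac12M\partial_t\cB$ for $p\leq p_1$. This is possible because $\Theta/\ell^2$ is bounded there.
\item[(iii)]
Choose $J_1\geq p_1^2$ such that $M\cB\leq e^{\alpha p/2}$ for $|J|>J_1$. Put $\cB_1:=M\cB\mathbf 1_{|J|\leq J_1}$ and $\cB_2:=M\cB-\cB_1$.
\item[(iv)]
The set on which $\cB_1>\cN$ is bounded. Choose $X_1\in\N$ which exceeds $\frac32(\cN+\cB_1)$ on this set.
\end{itemize}
By (i)--(iii) and \eqref{eqn:coords}, everywhere on $\Omega$ we have
\begin{equation}\label{eqn:half}
\Theta\leq\tfrac12\,\partial_t\left(\cN+\cB_1\right).
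\end{equation}

We also alter finitely many terms of the template. For $|J|\leq J_1$, put $\widetilde a_{J,n}:=n$ if $n\leq X_1$ and $\widetilde a_{J,n}:=\max(a_{J,n},X_1)$ otherwise. For $|J|>J_1$, put $\widetilde a_{J,n}:=a_{J,n}$. If $|J|\leq J_1$, then the new counting function $\widetilde\nu_J(X)$ equals $\lfloor X\rfloor$ for $X<X_1$ and $\max(X_1,\nu_J(X))$ for $X\geq X_1$. Hence, for all $J$ and all $X\geq 0$,
\begin{equation}\label{eqn:nutilde}
\left|\widetilde\nu_J(X)-X\right|\leq\max\big(1,|\nu_J(X)-X|\big).
\end{equation}

\subsection{The fixed point}
Let $\cC$ be the set of functions $R:\Z\times[0,\infty)\to\R$ satisfying
$$
R(J,0)=0,\qquad|R(J,t_2)-R(J,t_1)|\leq\int_{t_1}^{t_2}\Theta(J,t)\,dt\quad(t_1<t_2).
$$
Since $\Theta$ is locally bounded, the Arzel\`a--Ascoli theorem shows that $\cC$ is a non-empty compact convex subset of the Fr\'echet space of continuous functions on $\Z\times[0,\infty)$. For $R\in\cC$, define
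$$
\cM:=\cN+\cB_1+R,\qquad D_R:=\widetilde\nu_J(\cM)-\cM-\cE-\cB_2.
$$
By \eqref{eqn:half}, the function $\cM$ is continuous, strictly increasing, and unbounded in $t$, and $0\leq\cM\leq\frac32(\cN+\cB_1)$.

We check that $|D_R|\leq H$. Where $\cB_1\leq\cN$, we have $\cM\leq3\cN$ and may apply \eqref{eqn:nutilde}. Where $\cB_1>\cN$, we have $|J|\leq J_1$ and $\cM<X_1$ by (iv), so $|\widetilde\nu_J(\cM)-\cM|\leq1$. Finally, $\cB_2\leq e^{\alpha p/2}$ by (iii). Theorem \ref{thm:completion} (2) now shows that
$$
R\longmapsto-\cR D_R
$$
maps $\cC$ to itself.

This map is continuous. Indeed, suppose that $R_j\to R$. Each $\widetilde\nu_J$ has countably many discontinuities and $\cM$ is injective in $t$, so $D_{R_j}\to D_R$ almost everywhere. By Theorem \ref{thm:completion} (3), the images converge pointwise, and on $\cC$ pointwise convergence is locally uniform.

By the Schauder--Tychonoff theorem, a continuous self-map of a non-empty compact convex subset of a locally convex space has a fixed point. We fix $R\in\cC$ with $R=-\cR D_R$. For the corresponding $\cM$, we have
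\begin{equation}\label{eqn:decomp}
N^\cL+\widetilde\nu_J(\cM)=\left(N^\cL+\cN+\cE\right)+M\cB+\left(D_R-\cR D_R\right).
\end{equation}
The three summands on the right are modular, by Lemma \ref{lem:light}, Lemma \ref{lem:boson}, and Theorem \ref{thm:completion} (1).

\subsection{The spacings}
Write $\cM_J(E)$ for $\cM$ as a function of the energy, and define
$$
E_{J,n}:=\inf\left\{E>|J|:\cM_J(E)\geq\widetilde a_{J,n}\right\}\qquad(n\geq0).
$$
For $E>|J|$, the number of $n\geq1$ with $E_{J,n}\leq E$ is $\widetilde\nu_J(\cM_J(E))$, which is at most a constant times $e^{\alpha p}$. Let $\Sigma$ consist of $\cL$ and the points $(J,E_{J,n})$ with $n\geq1$. The latter have $h,\overline h\geq\xi>0$. The series \eqref{eqn:Zdef} converges absolutely, and its density \eqref{eqn:count} agrees almost everywhere with \eqref{eqn:decomp}. It is therefore a partition function with light spectrum $\cL$.

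The function $\cB_1$ is supported on finitely many spins, and its derivative grows polynomially. Hence \eqref{eqn:Theta} shows that, almost everywhere,
\begin{equation}\label{eqn:ratio}
\left|\frac{\partial_t\cM}{\partial_t\cN}-1\right|\leq\frac{\Theta+\partial_t\cB_1}{\partial_t\cN}\leq C_2\eps+o(1)\qquad(p\to\infty).
\end{equation}
As $|J|+n\to\infty$, the value of $p$ at $(J,E_{J,n})$ tends to infinity. For all but finitely many pairs $(J,n)$, we have $\cM_J(E_{J,n})=\widetilde a_{J,n}=a_{J,n}$. For large $|J|+n$, the numbers $a_{J,n+1}-a_{J,n}$ and $\lambda_{J,n+1}-\lambda_{J,n}$ are thus the increments of $\cM_J$ and $\cN_J$ over the same interval. Since $\cM$ is locally Lipschitz in $t$ and $C_2\eps\leq\frac14$, integrating \eqref{eqn:ratio} gives \eqref{eqn:main}. \qed

\section{Proof of Theorem \ref{thm:converse} and Corollaries \ref{cor:stats} and \ref{cor:gaps}}\label{sec:rest}

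\subsection{Two families of templates}
Both corollaries follow by a suitable choice of template.

\begin{proof}[Proof of Corollary \ref{cor:stats}]
Fix $J$, and let $d_1,d_2,\dots$ be the spacings of a sequence with statistics $\PP_J$. For $L\in\N$, rescale the block $(d_1,\dots,d_L)$ to have sum $L$, using $(1,\dots,1)$ instead if its sum is zero. The scaling factors tend to $1$. Let $(a_{J,n})_n$ be the sequence whose spacings are these blocks, in the order $L=1,2,\dots$.

The first $n$ spacings consist of $O(\sqrt n)$ complete blocks and $O(\sqrt n)$ further terms, so $(a_{J,n})_n$ again has statistics $\PP_J$. At the end of each block we have $a_{J,n}=n$, and hence $|\nu_J(X)-X|\leq\sqrt{2X}+1$ for all $J$. The template is therefore $0$-regular. Theorem \ref{thm:main} multiplies its spacings by $1+o(1)$, which does not change their limiting distributions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
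Let $\eps:=\min(\eps_0,\frac1{4C})$, and define
$$
n_0:=0,\qquad n_{j+1}:=n_j+1+\left\lfloor\frac{\eps n_j}{\log(2+n_j)}\right\rfloor.
$$
For every $J$, put $a_{J,n}:=n_{j+1}$ if $n_j<n\leq n_{j+1}$. Then $\nu_J(X)=n_j$ for $n_j\leq X<n_{j+1}$, so the template is $\eps$-regular. Apply Theorem \ref{thm:main} with $\cL=\emptyset$. For fixed $J$ and large $n$, the spacing $\lambda_{J,n+1}-\lambda_{J,n}$ is either zero or $\asymp\lambda_{J,n}/\log\lambda_{J,n}$, with constants depending only on $c$. By Lemma \ref{lem:Cardy} (2) and the mean value theorem, $E_{J,n+1}-E_{J,n}$ is then either zero or $\asymp1$.
\end{proof}

\subsection{The converse}
We use an inequality of Ganelius (see Section II.7.5 of \cite{Tenenbaum}). Suppose that $\phi:\R\to\R$ is bounded and integrable, and that $\phi(E')-\phi(E)\geq-\Lambda$ whenever $0\leq E'-E\leq1$. Then, with an absolute implied constant,
\begin{equation}\label{eqn:Ganelius}
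\sup|\phi|\ll\Lambda+\int_{-\frac14}^{\frac14}\left|\int_\R\phi(E)e(\sigma E)\,dE\right|d\sigma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For $z,w\in\HH$, put $g(z):=e(-\xi z)(1-e(z))$ and
$$
G_1(z,w):=\sum_{(h,\overline h)\in\Sigma}e\left((h-\xi)z+\left(\overline h-\xi\right)w\right),\qquad G(z,w):=g(z)g(w)+G_1(z,w).
$$
The invariance of $Z$ gives
\begin{equation}\label{eqn:Ginv}
G(z,w)=(-iz)^{-\frac12}(-iw)^{-\frac12}\,G\left(-\tfrac1z,-\tfrac1w\right)
\end{equation}
for $w=-\overline z$, and hence on $\HH^2$ by holomorphy. Since $\cL$ is finite, there exists $\theta\in[\frac58,1)$ such that $h-\xi$ and $\overline h-\xi$ are at least $-\theta\xi$ throughout $\Sigma$. Let $m(\beta):=e^{2\pi\theta\xi\beta}$ for $\beta>1$ and $m(\beta):=\beta^{-1/2}e^{2\pi\xi/\beta}$ for $0<\beta\leq1$. We claim that
\begin{equation}\label{eqn:G1}
G_1(i\beta_1,i\beta_2)\ll_Zm(\beta_1)\,m(\beta_2).
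\end{equation}
For $\beta_1,\beta_2\leq1$ this follows from \eqref{eqn:Ginv}. Raising one argument from $1$ to $\beta>1$ multiplies each of the positive terms of $G_1$ by at most $m(\beta)$, which gives the other cases.

Now let $z=x+\sigma+iy$ and $w=-x+\sigma+iy$, where $|\sigma|\leq\frac14$ and $0<y\leq\frac14$. If $|x|\leq\frac12$, then the imaginary parts of $-1/z$ and $-1/w$ lie in $[\frac85y,\frac1y]$. Writing $\widetilde g(z):=(-iz)^{-1/2}g(-1/z)$, we infer from \eqref{eqn:Ginv} and \eqref{eqn:G1} that
$$
G(z,w)-\widetilde g(z)\widetilde g(w)\ll_Zy^{-2}e^{4\pi\theta\xi/y}.
$$
If $|x|\geq\frac12$, then $\widetilde g(z)\widetilde g(w)\ll|x|^{-3}$. By orthogonality, and by \eqref{eqn:Gauss1} and Fourier inversion, we have
\begin{align*}
\int_{-\frac12}^{\frac12}G(z,w)e(-Jx)\,dx&=\sum_{n\geq1}e\big(E_{J,n}(\sigma+iy)\big)+O_Z(1),\\
\int_\R\widetilde g(z)\widetilde g(w)e(-Jx)\,dx&=\int_{|J|}^\infty e\big(E(\sigma+iy)\big)\cN_J'(E)\,dE.
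\end{align*}
Set $\Delta(E):=\#\{n\geq1:E_{J,n}\leq E\}-\cN_J(E)$, which is zero for $E<|J|$, and $\phi(E):=e^{-2\pi yE}\Delta(E)$. Subtracting the last two identities and integrating by parts, we obtain
$$
\int_\R\phi(E)e(\sigma E)\,dE\ll_Zy^{-3}e^{4\pi\theta\xi/y}\qquad\left(|\sigma|\leq\tfrac14\right).
$$

Since the counting function is non-decreasing, in \eqref{eqn:Ganelius} we may take
$$
\Lambda=2\pi y\sup|\phi|+\sup_Ee^{-2\pi yE}\cN_J'(E).
$$
We have $\cN_J'(E)\ll_Je^{\alpha\sqrt{2E}}/(1+E)$ and
$$
\alpha\sqrt{2E}-2\pi yE=\frac{4\pi\xi}{y}-2\pi y\left(\sqrt E-\frac{\sqrt{2\xi}}{y}\right)^2,
$$
so the second supremum is $O_J(y^2e^{4\pi\xi/y})$. If $y$ is sufficiently small in terms of $Z$, then \eqref{eqn:Ganelius} gives $\sup|\phi|\ll_Jy^2e^{4\pi\xi/y}$, with a constant independent of $Z$. For large $E$, we choose $y=\sqrt{2\xi/E}$ and use Lemma \ref{lem:Cardy} (2) to conclude that
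$$
\Delta(E)\ll_J\frac{e^{\alpha\sqrt{2E}}}{E}\ll\frac{\cN_J(E)}{\log\cN_J(E)}.
$$
Setting $X=\cN_J(E)$ proves the theorem.
\end{proof}

\end{document}
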